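\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PA}{\mathsf{PA}}
\newcommand{\RFN}{\mathsf{RFN}}
\newcommand{\Prv}{\mathsf{Prv}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\gn}[1]{\ulcorner #1\urcorner}
\newcommand{\rt}{\langle\rangle}
\DeclareMathOperator{\otp}{otp}

\title{Feferman's completeness theorem via derivatives of trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Feferman's completeness theorem says that transfinitely iterated uniform
reflection over $\PA$ reaches every true arithmetical sentence. Pakhomov,
Rathjen and Rossegger found its sharp form: for a true $\Pi_{2n+1}$ sentence,
an iteration of order-type $\omega^n+1$ suffices. We give a short,
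self-contained proof of the sharp form, which uses neither computable
structure theory nor second-order arithmetic. The proof needs only
$\Pi_{2n+1}$ reflection, and so answers a question of those authors. We also
prove the matching lower bound and sharp bounds for iterations along
Kleene's~$\mc O$.
\end{abstract}

\maketitle

\section{Introduction}

A sound c.e.\ extension $U$ of $\PA$ cannot prove its own soundness, and so
it can be strengthened by adding the uniform reflection scheme
\begin{equation}\label{scheme}
 \forall x\,\big(\Prv_U(\gn{\psi(\dot x)})\to\psi(x)\big),
 \qquad \psi(x)\text{ arithmetical.}
\end{equation}
Turing~\cite{turing} was the first to iterate extensions of this kind into
the transfinite. He saw that the outcome depends on how the ordinal is
presented, and used this to reach any given true $\Pi_1$ sentence in
$\omega+1$ steps. Feferman~\cite{feferman} showed that iterations of
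\eqref{scheme} reach all true arithmetical sentences. His argument rests on
nested uses of the recursion theorem; Franz\'en~\cite{franzen} gives an
account of it.

The simplest proofs we know of are those of Pakhomov, Rathjen and
Rossegger~\cite{prr}. They give two short proofs, one through Kleene's normal
form and one through Sch\"utte's deduction chains, neither of which yields
the optimal order-types. For these they give a third, considerably longer
proof. It formalizes in $\mathsf{ACA}_0$ a theorem of Ash and
Knight~\cite{ashknight}, which assigns to a $\Pi_{2n+1}$ sentence a
computable order of type $\omega^n$ if the sentence is true, and of type
$\omega^n(1+\eta)$ if it is false. This takes a limit lemma for linear orders
and two stage-by-stage jump inversion constructions. A conservation theorem
then brings the result back to first-order arithmetic.

In this paper we obtain the optimal order-types directly. When the sentence
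is false, the isomorphism type of the order is irrelevant: any definable
failure of well-foundedness will do. We can therefore work with trees, where
an explicit definition removes each quantifier and no construction in stages
is needed.

\subsection{Structure of the paper}
In Section~\ref{sec:main} we prove Feferman's theorem in the following form.

\begin{theorem}\label{upper}
Let $n\ge 0$ and let $\varphi$ be a true $\Pi_{2n+1}$ sentence. Then
\[\RFN^{\mc L}(\PA)\vdash\varphi\]
for some $\PA$-verifiable computable linear order $\mc L\cong\omega^n+1$.
This remains so if reflection is restricted to $\Pi_{2n+1}$ formulas at every
step of the iteration.
\end{theorem}

The first assertion is \cite[Theorem~1]{prr}. The second answers the question
with which that paper ends. The proof starts from the tree of finite
sequences of counterexamples to $\varphi$. This tree is $\Pi_{2n}$ and in
fact consists of its root alone, while $\PA+\neg\varphi$ proves that it has
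no leaves. There are three steps.
\begin{enumerate}
\item We remove the $2n$ quantifiers from the definition of the tree.
  Removing an existential quantifier gives an isomorphic tree. Removing a
  universal one only adds nodes that have finitely many extensions.
\item Nodes are thus added $n$ times, and this bounds the Kleene--Brouwer
  order of the final tree by $\omega^n+1$.
\item By L\"ob's theorem, reflection iterated along this order proves
  $\varphi$.
\end{enumerate}

The tools have precedents. Bounding universal quantifiers and recording
unique witnesses are standard ways to present arithmetical classes of
functions by computable trees; compare \cite{jm}. The rank used in step~(2)
is, up to normalization, the limsup rank of Westrick~\cite{westrick}, who
showed that each of its levels costs two quantifiers. Step~(3) is a special
case of the folklore argument in \cite[\S2.3]{prr}, a form of reflexive
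induction~\cite{schmerl}. Both short proofs in \cite{prr} also use the
Kleene--Brouwer order. Our contribution is to observe that these tools,
applied to the tree of counterexamples, already give the optimal bound.

Section~\ref{sec:main} is complete in itself, and the later sections are
complements. In Section~\ref{sec:lower} we reprove \cite[Theorem~2]{prr},
which shows that the bound cannot be lowered.

\begin{theorem}\label{lower}
For each $n\ge1$, some true $\Pi_{2n}$ sentence is unprovable in all the
theories $\RFN^{\mc L}(\PA)$, where $\mc L$ is a $\PA$-verifiable computable
well-order of type at most $\omega^n$.
\end{theorem}

In Section~\ref{sec:O} we carry both bounds over to Kleene's $\mc O$, the
setting of Feferman's original theorem.

\section{Feferman's Completeness Theorem via Derivatives of Trees}
\label{sec:main}

We use symbols for primitive recursive functions as abbreviations, and let
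$\Sigma_0=\Pi_0$ be the class of primitive recursive formulas. Up to
equivalence in $\PA$, each of the classes $\Sigma_m$ and $\Pi_m$ is closed
under conjunction, disjunction and bounded quantification.

\subsection{Iterated reflection}
Let $U$ be a theory whose axioms are given by a $\Sigma_1$ formula. We write
$\RFN(U)$ for $\PA$ together with the scheme \eqref{scheme}. By
$\Sigma_1$-completeness, $\RFN(U)$ proves every theorem of $U$, and $\PA$
verifies this.

From a $\Sigma_1$ relation $\prec$, the Diagonal Lemma effectively produces a
$\Sigma_1$ formula defining the axioms of theories $U_a$ such that, provably
in $\PA$,
\begin{equation}\label{iteration}
 U_a=\PA+\bigcup_{b\prec a}\RFN(U_b).
\end{equation}
A computable linear order $\mc L$, given by a $\Sigma_1$ and a $\Pi_1$
definition, is \emph{$\PA$-verifiable} if $\PA$ proves that these agree and
define a linear order. Taking its strict order as $\prec$, we put, as in
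\cite{prr},
\[\RFN^{\mc L}(\PA)=\PA+\bigcup_{a\in\mc L}\RFN(U_a).\]
The details of the arithmetization will not matter. For the upper bounds we
use only that
\begin{equation}\label{monotone}
 \PA\vdash\forall a\,\forall b\prec a\,\forall y\,
 \big(\Prv_{\RFN(U_b)}(y)\to\Prv_{U_a}(y)\big).
\end{equation}

\begin{lemma}\label{loeb}
Assume \eqref{monotone}, and let $P(x)$ be a formula such that
\[\PA\vdash\forall a\,\big(P(a)\to\exists b\prec a\,P(b)\big).\]
Then $\RFN(U_a)\vdash\neg P(\underline a)$ for every $a$. If $\neg P$ is
$\Pi_m$, the same holds when \eqref{scheme} is restricted to $\Pi_m$ formulas
throughout.
\end{lemma}

\begin{proof}
Let $\theta$ be the sentence
$\forall a\,\Prv_{\RFN(U_a)}(\gn{\neg P(\dot a)})$, and let $R(a)$ be
\[\forall b\,\big(\Prv_{U_a}(\gn{\neg P(\dot b)})\to\neg P(b)\big).\]
In $\PA$, it follows from $\theta$, \eqref{monotone} and $R(a)$ that
$\neg P(b)$ holds for all $b\prec a$, and hence that $\neg P(a)$. Thus
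\begin{equation}\label{step}
 \PA\vdash\theta\to\forall a\,\big(R(a)\to\neg P(a)\big).
\end{equation}
Now argue in $\PA$ and assume $\Prv_\PA(\gn\theta)$. By \eqref{step}, for
each $a$ the sentence $R(\underline a)\to\neg P(\underline a)$ is provable in
$\PA$. Since $R(\underline a)$ is an axiom of $\RFN(U_a)$, we obtain
$\theta$.

We have shown that $\PA\vdash\Prv_\PA(\gn\theta)\to\theta$. By L\"ob's
theorem~\cite{loeb}, $\PA\vdash\theta$, and so $\theta$ is true. Reflection
was used only for the formula $\neg P$.
\end{proof}

\subsection{Trees and their derivatives}
We identify finite sequences of numbers with their codes, under a standard
coding in which $\sigma\subseteq\tau$ ($\sigma$ is an initial segment of
$\tau$) provably implies $\sigma\le\tau$. The \emph{children} of $\sigma$ are
the sequences $\sigma i$ obtained by appending a number $i$. A \emph{tree} is
a set of sequences that contains the root $\rt$ and is closed under initial
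segments. We write $\N^{\le n}$ for the tree of all sequences of length at
most~$n$.

\begin{definition}
For a set $T$ of sequences closed under initial segments, put
\[T_\sigma=\{\tau\in T:\sigma\subseteq\tau\},\qquad
  T'=\{\sigma: T_\sigma\text{ is infinite}\}.\]
Let $T^{(0)}=T$ and $T^{(n+1)}=(T^{(n)})'$. A tree $T$ has \emph{rank at most
$n$} if $T^{(n)}\subseteq\{\rt\}$.
\end{definition}

The \emph{derivative} $T'$ is a subset of $T$ and is again closed under
initial segments. Taking derivatives preserves inclusions, and commutes with
isomorphisms and finite unions. The tree $\N^{\le n}$ has rank at most $n$.

In the \emph{Kleene--Brouwer order}, $\sigma\prec\tau$ if $\sigma$ properly
extends $\tau$, or if $\sigma$ has the smaller entry at the first position
where the two disagree. This order is primitive recursive, and $\PA$ proves
that it is linear. For $\sigma\in T$ it makes $T_\sigma$ the ordered sum
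\begin{equation}\label{sum}
 T_\sigma=(T_{\sigma0}+T_{\sigma1}+T_{\sigma2}+\cdots)+\{\sigma\}.
\end{equation}
When we write $\otp(X)$ for the order-type of a set $X$ of sequences, we
assert in particular that $\prec$ well-orders $X$.

\begin{lemma}\label{type}
If $T$ has rank at most $n$, then $\otp(T)\le\omega^n+1$. Equality holds if,
in addition, $n\ge1$ and $\N^{\le n}\subseteq T$.
\end{lemma}

\begin{proof}
We first show by induction on $n$ that, in any tree $T$,
\[\sigma\notin T^{(n)}\quad\Longrightarrow\quad\otp(T_\sigma)<\omega^n.\]
For $n=0$ the set $T_\sigma$ is empty. Suppose that $\sigma\notin T^{(n+1)}$,
so that $\sigma$ has a finite number $k$ of extensions in $T^{(n)}$. We use a
side induction on $k$. If $k=0$, the main hypothesis applies. Otherwise
$\sigma\in T^{(n)}$, so each child of $\sigma$ has fewer than $k$ extensions
in $T^{(n)}$, and each $T_{\sigma i}$ has type below $\omega^{n+1}$. All but
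finitely many children lie outside $T^{(n)}$, and for these $T_{\sigma i}$
has type below $\omega^n$. Hence \eqref{sum} gives, for some
$\alpha<\omega^{n+1}$,
\[\otp(T_\sigma)\le\alpha+\omega^n+1<\omega^{n+1}.\]

If $T$ has rank at most $n$, then no child of the root is in $T^{(n)}$, and
\eqref{sum} gives $\otp(T)\le\omega^n+1$. For $n\ge 1$, the sequences of
length $n$ lie below the root and have type $\omega^n$, which gives the
second assertion.
\end{proof}

\subsection{Removing quantifiers}
By a \emph{$\Pi_m$-tree} we mean a tree given by a $\Pi_m$ formula which,
provably in $\PA$, defines a tree. We define \emph{$\Sigma_m$-trees}
likewise. Statements about derivatives and ranks always refer to the standard
model and will not have to be formalized.

\begin{lemma}\label{forall}
For every $\Pi_{m+1}$-tree $T$ there is a $\Sigma_m$-tree $S$ such that
$\PA\vdash T\subseteq S$ and $S'\subseteq T$.
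\end{lemma}

\begin{proof}
Write $\sigma\in T$ as $\forall u\,\psi(\sigma,u)$ with $\psi$ in $\Sigma_m$,
and put
\[S=\{\tau:\forall\sigma\subseteq\tau\;\forall u\le\tau\;\psi(\sigma,u)\}.\]
Note that $u$ is bounded by the code of $\tau$, rather than by its length.
The definition is $\Sigma_m$, and $\PA$ proves that $S$ is closed under
initial segments and contains $T$. If $\sigma\notin T$, choose $u$ with
$\neg\psi(\sigma,u)$. Every extension of $\sigma$ in $S$ then has code less
than $u$, so $\sigma\notin S'$.
\end{proof}

Let $p$ be the primitive recursive map that sends a sequence of pairs to the
sequence of their first coordinates.

\begin{lemma}\label{exists}
For every $\Sigma_{m+1}$-tree $S$ there is a $\Pi_m$-tree $T$ such that $\PA$
proves that $p$ is an isomorphism from $(T,\subseteq)$ onto $(S,\subseteq)$.
\end{lemma}

\begin{proof}
There is a $\Pi_m$ formula $\rho(\sigma,w)$ which, provably in $\PA$, holds
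for exactly one $w$ if $\sigma\in S$, and for none otherwise. For $m=0$, let
it say that $w$ is the least witness to $\sigma\in S$. For $m>0$, write
$\sigma\in S$ as $\exists y\,\forall z\,\delta(\sigma,y,z)$ with $\delta$ in
$\Sigma_{m-1}$. Let $\rho(\sigma,w)$ say that $w$ is a sequence
$\langle z_0,\dots,z_{y-1}\rangle$ such that $\forall z\,\delta(\sigma,y,z)$
and each $z_j$ is the least $z$ with $\neg\delta(\sigma,j,z)$. This is
$\Pi_m$. It forces $y$ to be the least witness, and so determines $w$.

Now let $T$ consist of the sequences
$\langle(x_1,w_1),\dots,(x_k,w_k)\rangle$ such that
\[\rho(\langle x_1,\dots,x_i\rangle,w_i)\quad\text{for all }1\le i\le k.\]
This is a $\Pi_m$-tree. The map $p$ sends $T$ into $S$, preserves lengths and
commutes with taking initial segments. By induction on length, $\PA$ proves
that each node of $S$ has exactly one preimage in $T$.
\end{proof}

\begin{lemma}\label{tree}
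For every true $\Pi_{2n+1}$ sentence $\varphi$ there are a $\Pi_0$-tree
$T\supseteq\N^{\le n}$ of rank at most $n$ and a $\Sigma_{2n+1}$ formula $P$
such that $\PA$ proves
\begin{equation}\label{invariant}
 \neg\varphi\to P(\rt)\qquad\text{and}\qquad
 \forall\sigma\,\big(P(\sigma)\to
   \sigma\in T\wedge\exists i\,P(\sigma i)\big).
\end{equation}
\end{lemma}

\begin{proof}
For each $k\le n$ we define a $\Pi_{2(n-k)}$-tree $T_k$ of rank at most $k$
and a $\Sigma_{2n+1}$ formula $P_k$ that provably satisfy \eqref{invariant}.

Write $\varphi$ as $\forall x\,\neg\pi(x)$ with $\pi$ in $\Pi_{2n}$. Let
$T_0$ be the tree of sequences all of whose entries satisfy $\pi$, and let
$P_0(\sigma)$ be $\neg\varphi\wedge\sigma\in T_0$. Since $\varphi$ is true,
$T_0=\{\rt\}$. Moreover, $\PA$ proves \eqref{invariant}, because a
counterexample to $\varphi$ can be appended to any node.

For $k<n$, apply Lemma~\ref{forall} to $T_k$ to get $S$, and then
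Lemma~\ref{exists} to $S$ to get $T_{k+1}$. As $T_{k+1}\cong S$ and
$S'\subseteq T_k$, the rank of $T_{k+1}$ is at most $k+1$. Let
$P_{k+1}(\tau)$ be $\tau\in T_{k+1}\wedge P_k(p(\tau))$. Provably in $\PA$,
the formula $P_k$ defines a subset of $S$, and $P_{k+1}$ defines its preimage
under the isomorphism $p$. Thus \eqref{invariant} is preserved.

Finally, put $T=T_n\cup\N^{\le n}$ and $P=P_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
Take $T$ and $P$ from Lemma~\ref{tree}, and let $\mc L$ be the
Kleene--Brouwer order on $T$. If $n=0$, so that $T=\{\rt\}$, use
$T\cup\{\langle0\rangle\}$ instead. Then $\mc L$ is primitive recursive and
$\PA$-verifiable. Its type is $\omega^n+1$, trivially for $n=0$ and by
Lemma~\ref{type} otherwise.

Since $\sigma i\prec\sigma$, the second part of \eqref{invariant} lets us
apply Lemma~\ref{loeb} to $P$. Hence $\RFN^{\mc L}(\PA)$ proves
$\neg P(\rt)$, and by the first part of \eqref{invariant} it proves
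$\varphi$. As $\neg P$ can be written in $\Pi_{2n+1}$ form, $\Pi_{2n+1}$
reflection suffices.
\end{proof}

\section{The lower bound}\label{sec:lower}

As in \cite[\S5]{prr}, the lower bound comes from a $\Sigma_{2n}$ description
of the order-types below $\omega^n$. We use that description only in the
standard model, so no progressions have to be compared inside $\PA$. With
Section~\ref{sec:O} in mind, we state it for c.e.\ relations.

\begin{definition}
Let $\prec$ be a transitive c.e.\ relation. A c.e.\ set $X$ is
\emph{$1$-small} if it is finite and no $x\in X$ satisfies $x\prec x$. It is
\emph{$(n+1)$-small} if it is covered by finitely many c.e.\ sets $Y$, each
having the property that $\{z\in Y:z\prec y\}$ is $n$-small for all $y\in Y$.
\end{definition}

\begin{lemma}\label{small}
Let $n\ge1$.
\begin{enumerate}
\item Being $n$-small is a $\Sigma_{2n}$ property of indices for $X$ and
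  $\prec$.
\item An $n$-small set contains no infinite $\prec$-descending sequence.
\item A c.e.\ set that is strictly well-ordered by $\prec$ in type below
  $\omega^n$ is $n$-small.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $n$. For $n=1$, finiteness is $\Sigma_2$ and
irreflexivity is $\Pi_1$, which gives (1). A repetition in a descending
sequence yields some $x\prec x$, which gives (2). Item (3) is immediate.

Now consider $n+1$. For (1), the definition asks for a finite list of indices
satisfying a $\Pi_2$ covering condition and a $\Pi_{2n+1}$ condition. For
(2), an infinite descending sequence has an infinite subsequence inside one
of the sets $Y$. If $y$ is the first term of this subsequence, then the
others lie in the $n$-small set $\{z\in Y:z\prec y\}$, which is impossible.
For (3), cut $X$ at finitely many of its points into intervals of type at
most $\omega^n$. These are c.e., and their proper initial segments have type
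below $\omega^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
Consider all pairs $(\mc L,a)$ such that $\mc L$ is a $\PA$-verifiable
computable linear order, $a\in\mc L$, and the set of predecessors of $a$ is
$n$-small. Let $W$ be the union of $\PA$ and the theories $\RFN(U_a)$
belonging to these pairs. By Lemma~\ref{small}(3), $W$ contains all the
theories in the statement. By Lemma~\ref{small}(2) and transfinite induction,
$W$ is sound, since $\RFN(U)$ is sound whenever $U$ is. By
Lemma~\ref{small}(1), the axioms of $W$ form a $\Sigma_{2n}$ set, and hence
so do its theorems. The set of true $\Pi_{2n}$ sentences is not
$\Sigma_{2n}$, so one of them is unprovable in $W$.
\end{proof}

\section{Iterations along Kleene's $\mc O$}\label{sec:O}

Write $b\lhd a$ if $a=2^b$, or if $a=3\cdot5^e$ and $b$ is in the range of
$\{e\}$. Following \cite[\S6]{prr}, let $\RFN^a(\PA)$ be the theory $U_a$
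given by \eqref{iteration} for the relation $\lhd$. Part (1) of the next
theorem is proved in \cite{prr}, where its sharpness is conjectured. To pass
from trees to notations we use the usual recursion, which goes back to
Kleene~\cite{kleene}.

\begin{theorem}\label{notations}
\leavevmode
\begin{enumerate}
\item Each true $\Pi_{2n+1}$ sentence $\varphi$ is provable in $\RFN^a(\PA)$
  for some $a\in\mc O$ with $|a|=\omega^{n+1}+1$.
\item For $n\ge1$, some true $\Pi_{2n}$ sentence is unprovable in all
  $\RFN^a(\PA)$ with $a\in\mc O$ and $|a|\le\omega^{n+1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Take $T$ and $P$ from Lemma~\ref{tree}, and let $S$ consist of the nodes
of $T$ and all their children. Then $S'=T$ and $\N^{\le n+1}\subseteq S$, so
$\otp(S)=\omega^{n+1}+1$ by Lemma~\ref{type}. There are primitive recursive
functions $h$ and $e$ such that, provably in $\PA$,
\begin{gather*}
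 h(a,\sigma)=\begin{cases}
   2^a&\text{if }\sigma\notin T,\\
   2^{3\cdot5^{e(a,\sigma)}}&\text{if }\sigma\in T,\end{cases}\\
 \{e(a,\sigma)\}(0)=a,\qquad
 \{e(a,\sigma)\}(i+1)=h\big(\{e(a,\sigma)\}(i),\sigma i\big).
\end{gather*}
Indeed, let $e(a,\sigma)$ be the $s$-$m$-$n$ index of
$i\mapsto\{z\}(a,\sigma,i)$. The recursion in the second line then defines a
primitive recursive function $F(z,a,\sigma,i)$, and the recursion theorem
supplies $z$ with $\{z\}(a,\sigma,i)=F(z,a,\sigma,i)$, provably in $\PA$.

By induction on the well-founded tree $S$, using \eqref{sum}, we have for all
$\sigma\in S$ and $a\in\mc O$ that
\[a<_{\mc O}h(a,\sigma)\qquad\text{and}\qquad
  |h(a,\sigma)|=|a|+\otp(S_\sigma).\]
In particular, since $|1|=0$, the number $h(1,\rt)=2^d$, where
$d=3\cdot5^{e(1,\rt)}$, is a notation for $\omega^{n+1}+1$.

Now let $b\prec a$ mean $2^b\lhd a$. Then \eqref{monotone} holds, because
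$U_{2^b}=\RFN(U_b)$ and $U_a$ proves all theorems of $U_{2^b}$. Let $Q(b)$ be
the formula
\[\exists a\,\exists\sigma\,
  \big(P(\sigma)\wedge b=3\cdot5^{e(a,\sigma)}\big).\]
Arguing in $\PA$, suppose that $a$ and $\sigma$ witness $Q(b)$. Choose $i$
with $P(\sigma i)$, and put $a'=\{e(a,\sigma)\}(i)$ and
$b'=3\cdot5^{e(a',\sigma i)}$. Then $Q(b')$ holds. As $\sigma i\in T$, we
also have $2^{b'}=\{e(a,\sigma)\}(i+1)$, so $b'\prec b$.

Lemma~\ref{loeb} therefore applies to $Q$, and $U_{2^d}=\RFN(U_d)$ proves
$\neg Q(\underline d)$. Hence it proves $\neg P(\rt)$, and so $\varphi$.

(2) Let $\lhd^+$ be the transitive closure of $\lhd$, and let $X_b$ be the
c.e.\ set of numbers of the form $3\cdot5^e$ with $3\cdot 5^e\lhd^+b$. Let
$W$ be the union of $\PA$ and all $\RFN(U_b)$ for which $X_b$ is $n$-small
with respect to $\lhd^+$. Since $c<2^c$, an infinite $\lhd$-descending
sequence has infinitely many terms of the form $3\cdot5^e$. So by
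Lemma~\ref{small}(2), $\lhd$ is well-founded below each such $b$, and $W$ is
sound. Its theorems form a $\Sigma_{2n}$ set, so it fails to prove some true
$\Pi_{2n}$ sentence.

Suppose that $a\in\mc O$, $|a|\le\omega^{n+1}$ and $b\lhd a$. Then
$(X_b,\lhd^+)$ is isomorphic to the set of limit ordinals below some ordinal
less than $\omega^{n+1}$. It thus has type below $\omega^n$, and is $n$-small
by Lemma~\ref{small}(3). Hence $\RFN^a(\PA)\subseteq W$.
\end{proof}

The proof of (1) applies unchanged when one takes plain unions at limit
notations, as Feferman does, since \eqref{monotone} still holds for the
relation $2^b\lhd a$. In particular, it gives Feferman's original theorem
with notations for ordinals below $\omega^\omega$.

\section{Discussion and Open Questions}

The order $\mc L$ of Theorem~\ref{upper} is computed from $\varphi$ without
knowing whether $\varphi$ is true. It has type $\omega^n+1$ if $\varphi$ is
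true, and by \eqref{invariant} it is ill-founded if $\varphi$ is false. The
theorem of Ash and Knight also prescribes the isomorphism type in the false
case. Our construction does not provide this, and the completeness theorem
does not need it.

Derivatives of trees can be iterated transfinitely, and Westrick's analysis
\cite{westrick} covers all computable ranks. We leave open whether the method
gives equally short proofs of sharp bounds for hyperarithmetical sentences,
in a language with iterated truth predicates. This would call for a
counterpart of Lemmas~\ref{forall} and~\ref{exists} at limit levels.

\end{document}
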